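\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Soft B-mesons from top-quark decay into a charged Higgs boson:\\
small-$x$ resummation through N$^3$LL in the Zero-Mass Variable-Flavor-Number Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At next-to-leading order (NLO), gluon fragmentation gives a large negative correction to the low-energy spectrum in $t\to BH^++X$. This correction is the first term of a double-logarithmic series. We show that, to all orders in $\alpha_s$ and through the fourth tower of logarithms (N$^3$LL), the spectrum follows from that of $e^+e^-$ annihilation at $Q=m_t(1-m_{H^+}^2/m_t^2)$. The relation consists of a second-order differential operator in $\ln Q^2$ and one additional term of order $\alpha_s^2$. We obtain both in closed form, with exact dependence on the Higgs mass, $N_c$ and $n_f$. On the way we determine all $1/x$-enhanced terms of the gluon and quark coefficient functions at next-to-next-to-leading order (NNLO). The results hold for any identified hadron and are also given for $t\to bW^+$.
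\end{abstract}

\maketitle

\section{Introduction}

A top quark decays before it can form a hadron, so its decay spectra can be computed from perturbative QCD and universal fragmentation functions (FFs). In models with two Higgs doublets and a light charged scalar, $t\to bH^+$ competes with $t\to bW^+$. The energy of the B-meson is one of the observables which distinguish the two modes.

Moosavi Nejad \cite{MN} calculated the spectrum of $t\to BH^++X$ at NLO in the zero-mass variable-flavor-number (ZM-VFN) scheme. He found that gluon fragmentation lowers it by up to 43\% at small scaled energy $x_B$. Bottom-mass and top-spin effects were added later at the same order \cite{MN2}, and the partonic width is known at NNLO \cite{Shen}. For $t\to bW^+$, the NLO spectrum \cite{CM} has been improved by large-$x$ resummation \cite{CCM} and by a numerical NNLO calculation \cite{CGMP}. None of these works sums the terms $\alpha_s^nx^{-1}\ln^{2n-1-m}x$, which cause the large correction at low energy. Hadron multiplicities in top decay have been estimated from the emission of one gluon jet \cite{KP}.

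More is known for massless sources. For $e^+e^-$ annihilation, Vogt and Kom, Vogt and Yeats summed the towers $m=0,1,2$ (NNLL) of the coefficient functions \cite{KVY}. The link between soft fragmentation and the BFKL equation was developed in Refs.~\cite{NR,CCSZ} and has recently been applied to multiplicities at higher orders \cite{mult}. Our all-order argument owes its basic idea, that collinear and soft contributions must cancel each other's poles, to the DGLAP/BFKL mixing of Ref.~\cite{CCSZ}. It uses the evolution equation of Marchesini and Mueller \cite{MM} and its solution by Marchesini and Onofri \cite{MO}.

Here we relate top decay to $e^+e^-$ annihilation in all four towers $m=0,\dots,3$. The main result is Eqs.~(\ref{main})--(\ref{r}). Its first correction amounts to the rescaling $Q\to Q/\sqrt e$, a factor familiar from heavy-quark multiplicities \cite{SDKK}. To our knowledge, the complete second and third corrections and the analytic NNLO terms (\ref{Cg2}) and (\ref{Cq2}) are new.

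Sec.~\ref{sec:form} sets out the logarithmic counting and the known results that we use. Sec.~\ref{sec:an} contains the two-loop calculation and the all-order proof. Sec.~\ref{sec:num} gives the size of the coefficients, and Sec.~\ref{sec:con} our conclusions.

\section{Formalism}
\label{sec:form}

We consider an unpolarized on-shell top quark at rest, with $m_b=0$, and define
\begin{equation}
y=\frac{m_{H^+}^2}{m_t^2},\qquad S=1-y,\qquad Q=Sm_t,\qquad x_B=\frac{2E_B}{Q},\qquad a=\frac{\alpha_s(Q)}{2\pi}.
\end{equation}
For the $W$ mode, $y=m_W^2/m_t^2$. We write $\bar u=1-u$ for any variable $u$, $T=T_Fn_f$ and $b_0=11C_A/6-2T/3$. In the $\overline{\rm MS}$ scheme with $\mu_R=\mu_F=Q$, the moments of the spectrum are
\begin{equation}
N^t(\omega)=\int dx_B\,x_B^\omega\,\frac1\Gamma\frac{d\Gamma}{dx_B}=\sum_jC^t_j(\omega)\,D_j(\omega,Q).
\label{fact}
\end{equation}
Here $\Gamma$ is the QCD-corrected partial width and $C^t_j$ is the moment of $\Gamma^{-1}d\hat\Gamma_j/dx$. The Higgs couplings, and hence $\tan\beta$, cancel in this ratio. We sum over the hadron and its antiparticle, so $j$ runs over the gluon and the quark flavors. The sum over flavors is denoted by $\Sigma$.

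Our reference is $N^e=\sum_jC^e_jD_j$, the moment of $(2\sigma_{\rm tot})^{-1}d\sigma/dx_B$ for the current $\bar b\gamma^\mu b$ at center-of-mass energy $Q$. At tree level $C^t_j=C^e_j=\delta_{jb}$. We expand $\delta C=C^t-C^e=\sum_na^n\delta C^{(n)}$. By the DGLAP equation, $\partial=d/d\ln Q^2$ acts on coefficient functions as
\begin{equation}
(\partial C)_j=\sum_iC_i\gamma_{ji}+\frac{da}{d\ln Q^2}\frac{dC_j}{da},\qquad \gamma=a\gamma^{(0)}+a^2\gamma^{(1)}+\dots
\label{del}
\end{equation}
We need the following small-$\omega$ expansions of published results \cite{FP,RvN}:
\begin{align}
\gamma^{(0)}_{qq}&\simeq C_F\Big(\frac54-2\zeta_2\Big)\omega, &
\gamma^{(0)}_{gq}&\simeq C_F\Big(\frac2\omega-\frac32+\frac74\omega\Big),\nonumber\\
\gamma^{(0)}_{\Sigma g}&\simeq T\Big(\frac43-\frac{13}9\omega\Big), &
\gamma^{(0)}_{gg}-b_0&\simeq C_A\Big[\frac2\omega-\frac{11}3+\Big(\frac{67}{18}-2\zeta_2\Big)\omega\Big],\nonumber\\
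\gamma^{(1)}_{\Sigma q}&\simeq-\frac{40C_FT}{9\omega}, &
\gamma^{(1)}_{gq}&\simeq C_FC_A\Big(-\frac8{\omega^3}+\frac6{\omega^2}+\frac{17}{9\omega}\Big),\nonumber\\
C_b^{e(1)}&={\cal O}(\omega), &
C_g^{e(1)}&\simeq C_F\Big(-\frac4{\omega^2}+\frac{19}4-2\zeta_2\Big).
\label{input}
\end{align}

A pole $\omega^{-p-1}$ corresponds to $(-\ln x)^p/(p!\,x)$. We assign to $a^n\omega^{-p}$ the \emph{degree} $2n-p$, so that the N$^m$LL tower has degree $m$. A logarithm of a ratio of scales counts as $1/\omega$.

As in any QCD resummation, we take factorization as given. Specifically, we use the following standard properties.
\begin{enumerate}
\item[(i)] \emph{Collinear factorization} \cite{Basics,KVY}. Coefficient functions and perturbative FFs have degree $\ge0$, and $\gamma$ has degree $\ge1$. At degree zero only gluons are radiated, and the corrections to quark and gluon FFs are in the ratio $C_F/C_A$. Flavor non-singlet quantities have no pole at $\omega=0$.
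\item[(ii)] \emph{Soft factorization} \cite{Basics,CG,MM}. At leading power, soft partons are emitted by eikonal lines along the hard partons. For the inclusive production of a system with mass and energy of order $M\ll Q$, collinear logarithms cancel, and each further order brings at most one power of $\ln(Q/M)$. The highest power comes from emissions strongly ordered in energy.
\end{enumerate}

\section{Analytic results for $d\hat\Gamma_j/dx$ at small $x$}
\label{sec:an}

We work in $4-2\epsilon$ dimensions. A hat on $C$ marks a quantity before coupling renormalization and mass factorization. We abbreviate
\begin{equation}
n_\epsilon=\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)},\qquad
c_\epsilon=\frac{e^{\gamma_E\epsilon}\Gamma(1-\epsilon)}{\Gamma(1-2\epsilon)}.
\end{equation}
We calculate only the difference between the two processes, in which radiation collinear to the Born-level $b$ quark cancels.

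\subsection{Tree-Level Emission of One Gluon}

Let $z$, $x_b$ and $x_{\bar b}$ be the scaled energies of the gluon, quark and antiquark. Let $u$, $u'$ and $u''$ be $\sin^2(\theta/2)$ for the pairs $bg$, $\bar bg$ and $b\bar b$. In $e^+e^-$ annihilation we separate the two collinear poles by partial fractions and keep the one at $u=0$, which accounts for the factor $1/2$ in $N^e$. The known three-body matrix elements \cite{MN,CM,Basics} then take the form
\begin{gather}
dP=aC_Fn_\epsilon\,\frac{dz}{z^{1+2\epsilon}}\,\frac{du}{u^{1+\epsilon}}\,(\bar ux_b^2)^{-\epsilon}\,{\cal M},\\
{\cal M}_t=\frac{x_b}{\bar z}\big[2x_b\bar u+(1-\epsilon)(1-x_b)^2\big],\qquad x_b=\frac{\bar z}{1-Szu},\nonumber\\
{\cal M}_e=\frac{x_b}{\bar z}\big[x_b^2+x_{\bar b}^2-\epsilon z^2\big],\qquad x_b=\frac{\bar z}{1-zu},\qquad x_{\bar b}=1-x_bzu .\nonumber
\end{gather}
For the $W$ mode one adds $\eta Sz^2ux_b^2/\bar z$ to ${\cal M}_t$, with $\eta=4y/(1+2y)$. Its further ${\cal O}(\epsilon)$ terms vanish in the soft and collinear limits and drop out of the results.

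The two functions ${\cal M}$ agree at $u=0$, and ${\cal M}_t-{\cal M}_e=-2u$ at $z=0$. Therefore
\begin{equation}
\delta\hat C^{(1)}_g=C_F\Big[-\frac{2c_\epsilon}{(1-2\epsilon)(\omega-2\epsilon)}+G(\omega,\epsilon)\Big],
\label{one}
\end{equation}
where $G$ is regular and $G(\omega,0)=d_0+d_1\omega+\dots$. By quark-number conservation, $\delta\hat C_b^{(1)}$ vanishes at $\omega=0$ for every $\epsilon$, and we write $\delta C_b^{(1)}=C_Fd_b\,\omega+\dots$.

Let $\langle\cdots\rangle$ denote $\int(dz/z)(du/u)\cdots$ at $\epsilon=0$, with $1/z$ and $\ln z/z$ read as plus distributions. Five such integrals will appear:
\begin{gather}
d_0=\langle{\cal M}_t-{\cal M}_e\rangle,\qquad
d_1=\langle({\cal M}_t-{\cal M}_e)\ln z\rangle,\qquad
d_b=\langle{\cal M}_t\ln x_b-{\cal M}_e\ln(x_bx_{\bar b})\rangle,\nonumber\\
J=\langle{\cal M}_t\ln u-{\cal M}_e\ln(uu'/u'')\rangle,\qquad
K=\langle{\cal M}_e\ln u''\rangle .
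\end{gather}
In $d_0$, $d_1$ and $J$ we subtract the common $u\to0$ limit from each process. The top-quark parts follow from
\begin{equation}
\int_0^1\frac{du}{u^{1-\beta}}\big({\cal M}_t-1-\bar z^2\big)=-\frac{2\bar z}{1+\beta}
+\sum_{n\ge1}(Sz)^n\Big[\frac{2+(n+1)(n+2)\bar z^2}{2(n+\beta)}-\frac{2(n+1)\bar z}{n+1+\beta}\Big]
\end{equation}
and its derivative at $\beta=0$. For $e^+e^-$ we put $\tau=x_bu$, so that
\begin{equation}
{\cal M}_e\frac{du}u=(1+\bar z^2-2z^2\tau\bar\tau)\frac{d\tau}\tau,\qquad \frac{uu'}{u''}=\frac{\tau\bar\tau}{\bar z}.
\end{equation}
The subtracted $u$ integral is then $-(1+\bar z^2)\ln\bar z-z^2$ in $d_{0,1}$, and $(1+\bar z^2)(\frac12\ln^2\bar z-\zeta_2)+z^2(2+\ln\bar z)$ in $J$. In $d_b$ we integrate first at fixed $x_b$, and in $K$ at fixed $v=u''$. With $\ell=y\ln y/S$, we find
\begin{align}
d_0&=2\,{\rm Li}_2(S)-2\ell-2\zeta_2+\frac74,\nonumber\\
d_1&=2\zeta_3-2\,{\rm Li}_3(S)+\Big(\frac12-\frac2S\Big){\rm Li}_2(S)+\frac32\zeta_2+\frac{1+\ell}{4S}+\frac54\ell-\frac{17}8,\nonumber\\
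J&=-2\,{\rm Li}_3(S)-\frac2S\,{\rm Li}_2(S)+2\ell-2\zeta_3-\frac32\zeta_2+\frac{23}8,\nonumber\\
d_b&=\int_0^1dx\,\frac{\ln x}{\bar x}\Big[(1+x^2)\ln\bar x-\frac{x^2}2\Big]=2\zeta_3+2\zeta_2-\frac{29}8,\nonumber\\
K&=\int_0^1dv\,\frac{\ln v}{\bar v}\sum_{n\ge0}\frac{v^n}{n+3}=\frac{11}8-2\zeta_3 .
\label{ints}
\end{align}
For the $W$ mode, $K$ is unchanged and the other four integrals are shifted by
\begin{equation}
\Delta\{d_0,\ J,\ d_1\}=\eta\sum_{n\ge1}\frac{S^n}{(n+1)(n+2)}\Big\{1,\ -\frac1n,\ -\frac1{n+1}-\frac1{n+2}\Big\},\qquad \Delta d_b=\Delta d_1 .
\label{Wmode}
\end{equation}

\subsection{Virtual Corrections}

At order $a^2$ and $x\to0$, the additional real or virtual parton is either hard or soft. By (ii), these regions scale as $x^{-1-2\epsilon}$ and $x^{-1-4\epsilon}$. A single soft quark is power suppressed. Up to terms regular at small $\omega$, we thus have
\begin{equation}
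\delta\hat C_g^{(2)}=\frac{\cal H}{\omega-2\epsilon}+\frac{{\cal S}_g}{\omega-4\epsilon},\qquad
\delta\hat C_\Sigma^{(2)}=\frac{{\cal S}_\Sigma}{\omega-4\epsilon}.
\label{regions}
\end{equation}
Hard virtual corrections cancel against the normalization to the width.

Soft virtual corrections are given by the one-loop soft current, which is known for massless \cite{CG} and massive \cite{BCM} emitters. Its interference multiplies the tree-level emission by
\begin{equation}
-aC_A\frac{c_V}{\epsilon^2}\times
\begin{cases}
(x^2u\bar u)^{-\epsilon}, & e^+e^-,\\[2pt]
(x^2u)^{-\epsilon}\big[1+\epsilon^2\,u\ln^2u/(2\bar u)\big], & \text{top},
\end{cases}
\qquad
c_V=\frac{e^{\gamma_E\epsilon}\Gamma^3(1-\epsilon)\Gamma^2(1+\epsilon)}{\Gamma(1-2\epsilon)}\cos\pi\epsilon .
\end{equation}
The $\ln^2u$ is the real part of $\ln^2(-u)+\pi^2$, so it does not depend on the direction of the continuation to decay kinematics. The omitted ${\cal O}(\epsilon^3)$ terms in the bracket vanish at $u=0$ and do not contribute. Integration over $u$ gives, in terms of Euler's beta function,
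\begin{gather}
V=-2C_FC_A\frac{c_Vn_\epsilon}{\epsilon^2}\Big[B(-2\epsilon,2-\epsilon)+\epsilon^2-B(-2\epsilon,1-2\epsilon)\Big]
=2C_FC_A\Big(\frac Y{\epsilon^2}-2\zeta_2\Big),\label{V}\\
Y=1+(3+\zeta_2)\epsilon+(8-3\zeta_2+5\zeta_3)\epsilon^2 .\nonumber
\end{gather}

\subsection{Real Corrections}

\emph{One hard and one soft gluon.} After angular integration, a massless dipole $ij$ with opening variable $u$ radiates
\begin{align}
x\frac{dN}{dx}&=-\frac{2ac_\epsilon}{\epsilon}\,x^{-2\epsilon}\,(-2{\bf T}_i\cdot{\bf T}_j)\,\Phi(u),\\
\Phi(u)&=u^{-\epsilon}{}_2F_1(-\epsilon,-\epsilon;1-\epsilon;\bar u)=u^{-\epsilon}\big[1+\epsilon^2{\rm Li}_2(\bar u)+\dots\big].\nonumber
\end{align}
For a dipole containing the top quark, the angular integral does not depend on the direction of the other parton. By color conservation, these dipoles have the same sum in the $bg$ state as in the Born state. The excess radiation of the three-parton states is therefore described by
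\begin{equation}
F_t=C_A\Phi(u),\qquad F_e=C_A\big[\Phi(u)+\Phi(u')-\Phi(u'')\big]+2C_F\big[\Phi(u'')-1\big],
\end{equation}
and $a{\cal H}=-(2c_\epsilon/\epsilon)\int(dP_tF_t-dP_eF_e)$.

As $z\to0$, we have $u'\to\bar u$ and $u''\to1$. The integrand of ${\cal H}$ becomes $z^{-1-2\epsilon}$ times
\begin{equation}
\frac{4C_FC_A}\epsilon\,c_\epsilon n_\epsilon\int_0^1du\,(u\bar u)^{-\epsilon}\Big[\Phi(u)+\frac{\Phi(u)-1}{\bar u}\Big]
=\frac{4C_FC_A}{\epsilon}\big[Y+{\cal O}(\epsilon^3)\big].
\label{SO}
\end{equation}
Here the two terms integrate to $1+3\epsilon+(8-\zeta_2)\epsilon^2$ and $\zeta_2\epsilon+5\zeta_3\epsilon^2$, and $c_\epsilon n_\epsilon\simeq1-2\zeta_2\epsilon^2$. Once this limit is subtracted, the integral converges and we may use $\Phi=1-\epsilon\ln u$. Hence
\begin{equation}
{\cal H}=C_FC_A\Big[-\frac{2Y}{\epsilon^2}-\frac2\epsilon G(0,\epsilon)+2J\Big]-4C_F^2K .
\label{H}
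\end{equation}

\emph{Two soft partons.} Independent emission of an unobserved soft gluon is scaleless, so only correlated pairs contribute. We write their distribution in total scaled energy $X$ and energy fraction $\xi$ as $a^2X^{-1-4\epsilon}\sigma(\xi)\,dX\,d\xi$. In the difference between the processes, the triple-collinear singularity cancels. What remains is the strongly ordered limit (\ref{SO}) and the collinear splitting of the gluon in Eq.~(\ref{one}). Including the symmetry factor for two gluons,
\begin{align}
\sigma_g&=\frac{2C_FC_A}\epsilon(\xi\bar\xi)^{-2\epsilon}\Big[\frac Y{\xi\bar\xi}+\xi\bar\xi-2+{\cal O}(\epsilon)\Big],&
\sigma_\Sigma&=\frac{2C_FT}\epsilon\big[\xi^2+\bar\xi^2+{\cal O}(\epsilon)\big].
\label{sig}
\end{align}
The ${\cal O}(\epsilon)$ terms are integrable at both endpoints. Either parton of the pair can be observed, so
\begin{equation}
{\cal S}_g=V+\int_0^1d\xi\,(\xi^{4\epsilon}+\bar\xi^{4\epsilon})\,\sigma_g,\qquad
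{\cal S}_\Sigma=\int_0^1d\xi\,(\xi^{4\epsilon}+\bar\xi^{4\epsilon})\,\sigma_\Sigma .
\label{Sdef}
\end{equation}

The terms not displayed in Eq.~(\ref{sig}) enter only through ${\cal W}_g=V+\int\sigma_g$ and ${\cal W}_\Sigma=\int\sigma_\Sigma$, which are fixed by a known anomalous dimension. To see this, take the Laplace-transformed soft function for the total radiated energy in top decay, and divide it by the square root of that for $e^+e^-$. By non-Abelian exponentiation \cite{web}, the logarithm of this ratio is
\begin{equation}
-a_0\frac{2C_Fc_\epsilon}{1-2\epsilon}\,\Gamma(-2\epsilon)\,\nu^{2\epsilon}+a_0^2({\cal W}_g+{\cal W}_\Sigma)\,\Gamma(-4\epsilon)\,\nu^{4\epsilon},
\label{lap}
\end{equation}
where $\nu$ is the Laplace variable and $a_0=a(1-ab_0/\epsilon)$. Since $2E_b=Q$ in both processes, the cusp and light-quark anomalous dimensions cancel in the ratio. Only that of the heavy quark remains \cite{BN}:
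\begin{equation}
-\gamma^Q=C_Fa+\gamma_1a^2,\qquad \gamma_1=C_FC_A\Big(\frac{49}{18}-\zeta_2+\zeta_3\Big)-\frac{10}9C_FT .
\end{equation}
The poles of Eq.~(\ref{lap}) must therefore be $aC_F/\epsilon+a^2[-b_0C_F/(2\epsilon^2)+\gamma_1/(2\epsilon)]$. This gives ${\cal W}_g+{\cal W}_\Sigma=-2b_0C_F/\epsilon-8b_0C_F-2\gamma_1$, or, separating the color factors,
\begin{equation}
{\cal W}_g=C_FC_A\Big(-\frac{11}{3\epsilon}-\frac{181}9+2\zeta_2-2\zeta_3\Big),\qquad
{\cal W}_\Sigma=C_FT\Big(\frac4{3\epsilon}+\frac{68}9\Big).
\end{equation}
The poles agree with direct integration of Eqs.~(\ref{V}) and (\ref{sig}).

In Eq.~(\ref{Sdef}) we now write $\xi^{4\epsilon}+\bar\xi^{4\epsilon}=2+\vartheta$. Through ${\cal O}(\epsilon)$,
\begin{equation}
\int_0^1\frac{\vartheta\,d\xi}{(\xi\bar\xi)^{1+2\epsilon}}=\frac2\epsilon-8\zeta_2\epsilon,\qquad
\int_0^1(\xi\bar\xi-2)\,\vartheta\,d\xi=\frac{134}9\epsilon,\qquad
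\int_0^1(\xi^2+\bar\xi^2)\,\vartheta\,d\xi=-\frac{52}9\epsilon .
\end{equation}
Since ${\cal S}_g=2{\cal W}_g-V+\int\vartheta\sigma_g$ and ${\cal S}_\Sigma=2{\cal W}_\Sigma+\int\vartheta\sigma_\Sigma$, we obtain
\begin{equation}
{\cal S}_g=C_FC_A\Big(\frac{2Y}{\epsilon^2}-\frac{22}{3\epsilon}-\frac{94}9-8\zeta_2-4\zeta_3\Big),\qquad
{\cal S}_\Sigma=C_FT\Big(\frac8{3\epsilon}+\frac{32}9\Big).
\label{S}
\end{equation}

\subsection{Analytic Results for Partial Decay Rates}

Because $\delta C^{(0)}=0$, renormalization and mass factorization reduce to
\begin{equation}
\delta C_j^{(2)}=\delta\hat C_j^{(2)}+\frac1\epsilon\sum_i\delta\hat C_i^{(1)}\big(\gamma_{ji}^{(0)}-b_0\delta_{ij}\big).
\end{equation}
We insert Eqs.~(\ref{input}), (\ref{one}), (\ref{regions}), (\ref{H}) and (\ref{S}). All poles in $\epsilon$ cancel in the part singular at $\omega=0$, which is
\begin{align}
\delta C_g^{(2)}&=C_FC_A\Big[\frac{16}{\omega^3}+\Big(4\zeta_2-\frac{32}3-4d_0\Big)\frac1{\omega^2}+\Big(2J-\frac{32}3-4\zeta_3\Big)\frac1\omega\Big]-\frac{4C_F^2K}\omega,\label{Cg2}\\
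\delta C_\Sigma^{(2)}&=C_FT\Big(\frac{16}{3\omega^2}+\frac4\omega\Big).\label{Cq2}
\end{align}
Added to the known $C^{e(2)}$ \cite{RvN}, these expressions give every $1/x$-enhanced NNLO term in top decay.

We can now state the main result. \emph{To all orders in $\alpha_s$, up to terms of degree $\ge4$ in the coefficient functions,}
\begin{equation}
N^t={\cal R}\,N^e+\frac{\kappa a^2}\omega\Big[\frac1{n_f}\sum_{f=1}^{n_f}D_f-\frac{C_F}{C_A}D_g\Big],
\label{main}
\end{equation}
\emph{where the derivatives act only on $N^e$ and}
\begin{equation}
{\cal R}=1-\partial+(1+\zeta_2)\,\partial^2+\Big(\frac{\zeta_2}2+\zeta_3\Big)\omega\,\partial^2
+\big[(r_1+r_2\omega)\,\partial+ar_3\big](\omega+2\partial)+ar_4\,\partial .
\label{R}
\end{equation}
\emph{In terms of Eqs.~(\ref{ints}) and (\ref{Wmode}), the coefficients are}
\begin{gather}
r_1=\frac{d_0}2-\frac34,\qquad r_2=\frac{d_1}2+\frac{3d_0}8+\frac5{16},\qquad r_3=C_F\Big(d_b+\frac54-2\zeta_2\Big),\nonumber\\
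r_4=C_A\Big(4r_2+J-\frac{23}{12}+\frac{37}6\zeta_2-4\zeta_3\Big)-2C_FK+\frac\kappa{2C_A},\qquad
\kappa=\frac83C_FT(1-\zeta_2).
\label{r}
\end{gather}

We first verify this through order $a^2$. At order $a$, Eq.~(\ref{main}) requires
\begin{equation}
(-1+r_1\omega+r_2\omega^2)\gamma_{gq}^{(0)}=C_F\Big(-\frac2\omega+d_0+d_1\omega\Big),\qquad
-\gamma_{qq}^{(0)}+r_3\omega=C_Fd_b\,\omega
\end{equation}
up to ${\cal O}(\omega^2)$. These conditions give $r_1$, $r_2$ and $r_3$.

At order $a^2$ only the poles have degree $\le3$. From Eqs.~(\ref{del}) and (\ref{input}), they are
\begin{align}
(\partial C^e)^{(2)}_g&=C_FC_A\Big[-\frac{16}{\omega^3}+\frac{62}{3\omega^2}+\frac{8\zeta_2-7}{2\omega}\Big],&
(\partial^2C^e)^{(2)}_g&=C_FC_A\Big(\frac4{\omega^2}-\frac{31}{3\omega}\Big),\nonumber\\
(\partial C^e)^{(2)}_\Sigma&=C_FT\Big(-\frac{16}{3\omega^2}+\frac4{3\omega}\Big),&
(\partial^2C^e)^{(2)}_\Sigma&=\frac{8C_FT}{3\omega}.
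\end{align}
With these, Eq.~(\ref{R}) reproduces the triple and double poles of Eqs.~(\ref{Cg2}) and (\ref{Cq2}). The simple poles agree if
\begin{gather}
C_FT\Big(\frac43+\frac83\zeta_2\Big)+\kappa=4C_FT,\nonumber\\
C_A\Big(-\frac{41}6-\frac{37}3\zeta_2+4\zeta_3-8r_2\Big)+2r_4-\frac\kappa{C_A}=C_A\Big(2J-\frac{32}3-4\zeta_3\Big)-4C_FK .
\end{gather}
These conditions give $\kappa$ and $r_4$. By (i), the quark poles are shared equally among the flavors. Thus Eq.~(\ref{main}) holds through order $a^2$.

\subsection{Extension to All Orders}

The coefficient functions do not depend on the observed hadron, so we may test them with perturbative probes. We add a quark with mass of order $M\ll Q$ and work to first order in the number of such flavors. Its coefficient function is that of any flavor other than $b$. We use two probes:
\begin{itemize}
\item the energy of a single such quark, for which only that flavor's FF is nonzero at tree level;
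\item the energy of the pair at fixed invariant mass $M$. We divide out the lowest-order probability for $g^*\to$ pair, with coupling $\alpha_s(M)$, so that $D_j=\delta_{jg}$ at tree level.
\end{itemize}

Let $L=\ln(Q/M)$. Up to power corrections, the moment of either probe is the sum of a collinear term and a term from energies of order $M$:
\begin{equation}
N(\omega)=\sum_na^n\big[{\cal A}_n(\omega,L)+e^{-\omega L}{\cal B}_n(\omega,L)\big].
\label{probe}
\end{equation}
The first term is given by Eq.~(\ref{fact}). Both ${\cal A}_n$ and ${\cal B}_n$ are polynomials in $L$. The soft term starts at $n=1$ for the pair and at $n=2$ for the single quark. By (ii), ${\cal B}_n$ therefore contains at most $L^{n-1}$ and $L^{n-2}$, respectively.

The energy of the probe is bounded away from zero, so $N(\omega)$ has no pole at $\omega=0$. Consequently
\begin{equation}
\mathop{\rm Res}_{\omega=0}\,e^{\omega L}{\cal A}_n=-\mathop{\rm Res}_{\omega=0}\,{\cal B}_n .
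\label{res}
\end{equation}
Since ${\cal R}$ is a polynomial in $\partial$, $\omega$ and $a$, Eq.~(\ref{res}) and the bounds on the power of $L$ also hold for $N^t-{\cal R}N^e$.

\emph{Leading logarithms of the soft term.} For the pair, write the soft term as $-\sum_{i\ne j}{\bf T}_i\cdot{\bf T}_j\,\varphi_{ij}$. Its leading logarithms obey \cite{MM}
\begin{equation}
\frac{d\varphi_{ij}}{dL}=C_Aa\int\frac{d\Omega_k}{4\pi}\,w_{ij}\,(\varphi_{ik}+\varphi_{kj}-\varphi_{ij}),\qquad
w_{ij}=-E_k^2\Big(\frac{p_i}{p_i\cdot k}-\frac{p_j}{p_j\cdot k}\Big)^2 .
\label{MM}
\end{equation}
Ref.~\cite{MM} treats massless partons at large $N_c$, but neither restriction is needed. Let ${\bf J}=\sum_i{\bf T}_ie_i$ be the eikonal current on physical polarizations, normalized so that $(e_i-e_j)^2=w_{ij}$. The color algebra and $\sum_i{\bf T}_i=0$ give
\begin{equation}
[J^c,[J^c,{\bf T}_i\cdot{\bf T}_j]]=C_Aw_{ij}\,{\bf T}_i\cdot{\bf T}_j,\qquad
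J^c\,T_i^b\,(T^b_{\rm adj})_{cd}\,J^d=\frac{C_A}2\sum_jw_{ij}\,{\bf T}_i\cdot{\bf T}_j .
\end{equation}
Real plus virtual emission acts on an existing dipole as $-\frac12[J^c,[J^c,\,\cdot\,]]$, which yields the last term of Eq.~(\ref{MM}). The second identity describes the dipoles containing the new gluon and yields the other two.

On massless dipoles, the right-hand side of Eq.~(\ref{MM}) has eigenfunctions $f_h$ with eigenvalues $2C_Aa\chi(h)$, where \cite{MO}
\begin{equation}
f_h(u)=u^h\,{}_2F_1(h,h;1;\bar u),\qquad \chi(h)=2\psi(1)-\psi(h)-\psi(1-h)=\frac1h+2\zeta_3h^2+\dots
\end{equation}
We set $h=-\omega/2$. The initial condition is the moment for eikonal emission of a gluon with mass $M$ and momentum $Mp$. A Feynman parameter $\tau$ and a Mellin--Barnes representation of the denominator give
\begin{equation}
\varphi(u)\big|_{L=0}\propto u\int_0^1d\tau\int_0^\infty dp\,\frac{p^2(1+p^2)^{-h-1/2}}{1+4\tau\bar\tau up^2}
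=\frac{\sqrt\pi\,\Gamma(1+h)}{4h^2\,\Gamma(\frac12+h)}\,u^h\,{}_2F_1(h,h;1+h;\bar u).
\end{equation}
We subtract from this the multiple $c(h)f_h/h^2$ which has the same $u^h$ term at $u\to0$. The function $c$ is regular at $h=0$. Both hypergeometric functions are $1+{\cal O}(h^2)$, so the remainder is analytic at $h=0$, and it vanishes faster than $\sqrt u$. On such a function the angular integrals in Eq.~(\ref{MM}) and its iteration converge uniformly for small $h$. Only the $f_h$ term can therefore produce poles at $\omega=0$.

For the top-quark dipole, $w_{tb}=\bar u/u$, and rotational invariance gives $\varphi_{tk}=\varphi_{tb}$. Hence
\begin{equation}
\frac{d\varphi_{tb}}{dL}=C_Aa\int_0^1du\,\frac{\bar u}u\,\varphi(u),
\end{equation}
while $N^e$ corresponds to $\varphi(1)/2$. We use $f_h(1)=1$ and
\begin{equation}
\int_0^1du\,u^{s-2}f_h(u)=\frac{\Gamma(s-h)\Gamma(s-1+h)}{\Gamma(s)^2}.
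\end{equation}
For $n\ge2$, the $f_h$ contributions to the $L^{n-1}$ terms of the two processes are then in the ratio
\begin{equation}
\rho(h)=\frac{\pi(1-h+h^2)}{\chi(h)\sin\pi h}=1-h+(1+\zeta_2)h^2-(\zeta_2+2\zeta_3)h^3+{\cal O}(h^4).
\label{rho}
\end{equation}
On these terms $\partial$ acts as multiplication by $h$, and the parts of ${\cal R}$ proportional to $a$ do not contribute. Setting $\partial=h$, $\omega=-2h$ and $a=0$ in Eq.~(\ref{R}) gives exactly the cubic polynomial in Eq.~(\ref{rho}). In $N^t-{\cal R}N^e$, the $f_h$ contribution to the $L^2$ coefficient of ${\cal B}_3$ is thus proportional to $h^{-2}\chi(h)^2\,{\cal O}(h^4)$. We conclude that \emph{this coefficient is regular at $\omega=0$.}

\emph{Completion of the proof.} Let $\sum_j\Delta_jD_j$ be the difference of the two sides of Eq.~(\ref{main}). Suppose that the lowest degree present in any $\Delta_j$ is $m\le3$. Let $n$ be the lowest order at which this degree occurs, with terms $\lambda_ja^n\omega^{-p}$ and $p=2n-m$. The previous subsection shows that $n\ge3$. Hence $p\ge n$, with equality only for $n=m=3$. By (i), all quark flavors have the same $\lambda_j$.

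Apply Eq.~(\ref{res}) to $N^t-{\cal R}N^e$ for either probe. The collinear part is $\sum_j\Delta_jD_j$ plus the $\kappa$ term. At degree zero, the bracket in the $\kappa$ term equals its tree-level value, by the $C_F/C_A$ scaling in (i). Beyond order $a^2$, the $\kappa$ term therefore has degree $\ge4$.

It follows that the degree-$m$ part of $a^n{\cal A}_n$ is $\lambda_ja^n\omega^{-p}$, where $j$ is the parton selected by the probe at tree level. The $L^{p-1}$ term on the left of Eq.~(\ref{res}) has degree $m$, so its coefficient is $\lambda_j/(p-1)!$.

For the single quark, the right-hand side contains at most $L^{n-2}$, so the quark $\lambda_j$ vanish. For the pair it contains at most $L^{n-1}$, so $\lambda_g=0$ unless $n=m=3$. In that case $-\lambda_g/2$ is the residue of the $L^2$ coefficient of ${\cal B}_3$, which we have shown to be zero. All $\lambda_j$ vanish, which is a contradiction. This proves Eq.~(\ref{main}).

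\emph{Checks.} The coefficient $1+\zeta_2$ in Eq.~(\ref{R}) has been obtained twice. It is required by the double pole of the dimensionally regularized result (\ref{Cg2}), and it follows independently from the four-dimensional result (\ref{rho}).

The constant $\kappa$ can be checked with the single-quark probe at order $a^2$ and $\omega=0$. For a gluon of mass $Qe^{-l/2}$, the multiplicity in $N^e$ is $\frac12aC_F(l^2-3l+{\rm const})$. In top decay it is larger by $aC_F(-l+2+d_0)$. Integrating over the gluon mass with weight $\frac43aT_F\,dl$, up to $l=2L+{\rm const}$, we find
\begin{equation}
N^t-{\cal R}N^e=\frac83\,a^2C_FT_F(1-\zeta_2)\,L+{\rm const}.
\end{equation}
This is the $\omega\to0$ limit of $\kappa a^2(1-e^{-\omega L})/(n_f\omega)$, as Eqs.~(\ref{main}) and (\ref{res}) require.

\section{Numerical analysis}
\label{sec:num}

Equation (\ref{main}) can be used in two ways. At the hadron level, $N^e$ and its scale derivatives can be taken from fits to $e^+e^-$ data. At the parton level, ${\cal R}-1$ has degree $\ge1$, so the closed NNLL expressions of Ref.~\cite{KVY} and Eq.~(\ref{input}) suffice to give $C^t-C^e$ through N$^3$LL. The $\overline{\rm MS}$ function $C^t$ itself is then explicit through NNLL. Its fourth tower also contains the fourth tower of $C^e$, which we have not computed and which the hadron-level relation does not require.

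For example, with $s=(1+16C_Aa/\omega^2)^{1/2}$ and $\gamma_{\rm LL}=\omega(s-1)/4$, the leading terms are
\begin{equation}
C_g^t\simeq\frac{C_F}{C_A}\big(s^{-1/2}-1\big),\qquad \delta C_g\simeq-\frac{C_F}{C_A}\,\gamma_{\rm LL}\,s^{-1/2}.
\end{equation}
The negative NLO contribution found in Ref.~\cite{MN} corresponds to the first term, $-4C_Fa/\omega^2$, of an alternating series whose sum is finite at $\omega=0$.

We evaluate the closed formulas at the benchmark of Ref.~\cite{MN}: $m_t=172$~GeV, $m_{H^+}=120$~GeV and $n_f=5$. The reference energy is $Q=88.3$~GeV, close to the $Z$ pole where B-meson fragmentation has been measured. The coefficients are
\begin{equation}
r_1=-0.236,\qquad r_2=0.149,\qquad r_3=0.039,\qquad r_4=-6.60,\qquad\kappa=-5.73,
\end{equation}
and at small $x$
\begin{equation}
x\,\delta C_g(x)\simeq-\frac83\,a+a^2\big(32\ln^2x+32.8\ln x-109\big).
\end{equation}

To indicate the size of the terms in ${\cal R}$, we take $\alpha_s=0.118$ and $\omega=0.3$ and replace $\partial$ by $\gamma_{\rm LL}=0.174$. Degree by degree, this gives ${\cal R}\approx1-0.174+0.053+0.002$. The last entry results from a cancellation between terms of size $0.02$. These numbers are an illustration and not a prediction with fitted FFs.

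\section{Conclusions}
\label{sec:con}

We have extended the low-energy hadron spectrum in $t\to bH^+$ from NLO to all orders in $\alpha_s$. Equation (\ref{main}) expresses it through the $e^+e^-$ spectrum at N$^3$LL accuracy, which covers four logarithmic towers in the gluon channel and three in the quark channel. Equations (\ref{Cg2}) and (\ref{Cq2}) fix the complete $1/x$ behavior at NNLO. The results are independent of $\tan\beta$ and of the type of two-Higgs-doublet model. With Eq.~(\ref{Wmode}) they also apply to the Standard Model decay.

We have not calculated the NNLO terms which are less singular than $1/x$, so at moderate and large $x_B$ the result must be matched to fixed order. As always in the ZM-VFN scheme, pointwise predictions need $E_B\gg m_B$. This leaves a limited small-$x_B$ window for B-mesons, and a much wider one for pions and kaons, to which the same formulas apply.

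\end{document}
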